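\documentclass[11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Coupled degenerate systems and measurable sets]{Pointwise weighted estimates and null controllability of coupled degenerate systems from measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

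\begin{abstract}
We prove null controllability, by one bounded force, of coupled parabolic systems on an interval. Each equation has its own diffusion coefficient, which may be nondegenerate, weakly degenerate or strongly degenerate. The coupling coefficients are bounded measurable functions of time and space, and the force acts on a measurable subset of space-time. For two fully coupled equations, it is enough that the coefficient through which the controlled component enters the other equation does not vanish almost everywhere on the control set. The proof studies the points where a weighted solution attains its maximum.
\end{abstract}
\maketitle

\section{Introduction}

We consider the problem of steering to rest, with a single force $h$, the system of $n\ge1$ equations
\begin{align}
&\partial_tu_i-\partial_x(a_i(x)\partial_xu_i)+\sum_{j=1}^nb_{ij}(t,x)u_j=\delta_{i1}\,h(t,x)1_D, && (t,x)\in Q,\label{sys1}\\
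&u_i=0\quad\text{or}\quad a_i\partial_xu_i=0, && t\in(0,T),\ x\in\{0,1\},\label{sys2}\\
&u_i(0,x)=u_i^0(x), && x\in(0,1).\label{sys3}
\end{align}
Here $T>0$, $Q=(0,T)\times(0,1)$, the set $D\subset Q$ is measurable, $u_i^0\in L^2(0,1)$, and the $b_{ij}\in L^\infty(Q)$ are real. One of the two conditions \eqref{sys2} is chosen for each component and each endpoint. The Dirichlet condition is allowed only if $1/a_i$ is integrable near that endpoint. With $d(x)=\min(x,1-x)$, our assumptions are
\begin{gather}
a_i\in C^1(0,1)\text{ is positive and bounded, and }\limsup_{d(x)\to0}\frac{d(x)|a_i'(x)|}{a_i(x)}<2,\tag{H1}\label{H1}\\
b_{ij}=0\quad\text{for } i\ge j+2,\tag{H2}\label{H2}\\
\{(t,x)\in D:\ b_{21}b_{32}\cdots b_{n,n-1}\neq0\}\text{ has positive measure.}\tag{H3}\label{H3}
\end{gather}
The model case of \eqref{H1} is $a_i=x^{\alpha_i}$ with arbitrary $\alpha_i\in[0,2)$. For two equations, \eqref{H2} is no restriction. Our main result, Theorem \ref{thm:null}, is that \eqref{H1}--\eqref{H3} imply null controllability with $h\in L^\infty(D)$.

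For one degenerate equation and $D=(0,T)\times\omega$ with $\omega$ open, null controllability follows from the Carleman estimates of \cite{ACF,CMV}. Degenerate cascade systems ($b_{12}=0$) were treated in \cite{CdT,cascade}. Our starting point is the theorem of Ait Ben Hassi, Ammar Khodja, Hajjaj and Maniar \cite{source} on two fully coupled equations. It requires
\begin{equation}\label{old}
a_i=x^{\alpha_i},\quad \alpha_1,\alpha_2\in(0,1),\qquad D=(0,T)\times\omega,\qquad \pm b_{21}\ge b_0>0\ \text{ on }(0,T)\times\omega_1,
\end{equation}
for some open $\omega_1\Subset\omega$, and its authors leave open the case where an equation is strongly degenerate. Later work on degenerate systems covers more equations \cite{FM}, Kalman conditions for constant couplings \cite{AFM}, and first order couplings \cite{WCWW}, in each case with an open control region. The structure \eqref{H2} comes from Gonz\'alez-Burgos and de Teresa \cite{GBdT}. They treat nondegenerate systems whose coefficients $b_{i+1,i}$ have a fixed sign and stay away from zero on an open cylinder.

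Observability from measurable subsets of space-time was obtained through analyticity for the heat equation in \cite{AEWZ}, for certain systems in \cite{EMZ}, and for a degenerate equation in \cite{YGGS}. Systems with constant matrices are studied in \cite{FWYZ} and characterized by Chen and Le Balc'h \cite{CL}. The scalar heat equation with a potential in $L^\infty(Q)$ was settled very recently, by Zhu \cite{Zhu} on an interval and by Wang and Zhang \cite{WZ} in any dimension. These two papers use tools attached to one uniformly parabolic operator: a comparison principle for determinants in \cite{Zhu}, and the frequency function of the Gaussian kernel in \cite{WZ}.

Theorem \ref{thm:null} removes the three restrictions in \eqref{old} together. It admits all exponents below $2$, which is the optimal range. It admits control sets without interior. It admits couplings that change sign in every open set. As far as we know, the conclusion is new already for $a_1=a_2=1$ and $D=(0,T)\times\omega$, because of \eqref{H3}, and also for a single degenerate equation with a potential in $L^\infty(Q)$ and a measurable $D$.

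As explained in \cite{source}, a full coupling calls for one weight common to all components. We keep this principle, but we use the weight pointwise. Consider the adjoint system, written forward in time,
\begin{equation}\label{adj}
P_iU_i+\sum_{j=1}^nb_{ji}U_j=0\quad\text{in }Q,\qquad P_i=\partial_t-\partial_x(a_i\partial_x),\qquad 1\le i\le n,
\end{equation}
with the boundary conditions \eqref{sys2}. At a maximum point of $e^\phi\max_i|U_i|$, the largest component satisfies a scalar differential inequality. If the gradient of $\phi$ is large and suitably directed, that component is locally close to an oscillating exponential with a holomorphic amplitude, so the maximum cannot be a narrow peak. Different choices of $\phi$ then give a lower bound on a set of definite measure, unique continuation, and propagation of smallness towards the degenerate endpoints.

Several ingredients are adapted from elsewhere. Obtaining a measure estimate from contact points with paraboloids is the Alexandrov--Bakelman--Pucci argument, in the form used by Savin \cite{Savin}. Replacing paraboloids by cusps, for equations that hold only where the gradient is large, is an idea of Imbert and Silvestre \cite{IS}. Gaussian weights with a variable centre also appear, in an $L^2$ setting, in \cite{WZ}. The Dirichlet quotient is the classical tool for backward uniqueness \cite{BT} and is used in \cite{Zhu} as well. Other debts are noted where they occur.

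Section 2 sets up the functional framework. Section 3 contains the weighted estimates, first for one equation, then for the system, and finally with one observed component. Observability and null controllability are proved in Section 4. Two independent lemmas, on holomorphic approximation and on concentration at the endpoints, are proved in the appendices.

\section{Well-posedness}

By \eqref{H1} there are $\kappa\in(1,2)$, $\delta_0\in(0,1/8)$ and $c,C>0$ such that, for every $i$,
\begin{equation}\label{abounds}
d|a_i'|\le\kappa a_i\ \text{ where }d\le4\delta_0,\qquad d|a_i'|\le Ca_i\ \text{ and }\ c\,d^\kappa\le a_i\le C\ \text{ on }(0,1).
\end{equation}
We write $\|\cdot\|$ for the norms of $L^2(0,1)$ and of $\HH=L^2(0,1)^n$. Let
\[
H^1_{a_i}=\{w\in L^2(0,1)\cap H^1_{\rm loc}(0,1):\ \sqrt{a_i}\,w'\in L^2(0,1)\},\qquad \|w\|_{H^1_{a_i}}^2=\|w\|^2+\|\sqrt{a_i}\,w'\|^2 .
\]
Let $V_i$ be the closed subspace of functions that vanish at the endpoints where $u_i$ has a Dirichlet condition, and let $\VV=V_1\times\dots\times V_n$. The form $\int_0^1a_iw'v'$ on $V_i$ defines an operator $A_iw=-(a_iw')'$. We put $A=\operatorname{diag}(A_1,\dots,A_n)$.

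\begin{proposition}
The operator $A$ is self-adjoint and nonnegative, the embedding $\VV\subset\HH$ is compact, and
\begin{equation}\label{point}
|w(x)|\le C\,d(x)^{(1-\kappa)/2}\|w\|_{H^1_{a_i}}\qquad(w\in H^1_{a_i}).
\end{equation}
\end{proposition}
\begin{proof}
The forms are densely defined, closed and nonnegative. For \eqref{point}, integrate $w'$ from $1/2$ to $x$ and use the Cauchy--Schwarz inequality with $a_i\ge cd^\kappa$. Since $d^{1-\kappa}$ is integrable, compactness follows from Ascoli's theorem and dominated convergence.
\end{proof}

Fix $M\ge1$ with $n\|b_{ij}\|_\infty\le M$ for all $i,j$. The coupling is a bounded perturbation of $A$, so the standard theory of self-adjoint evolution equations gives the following.

\begin{proposition}
For $u^0\in\HH$ and $h\in L^2(D)$, problem \eqref{sys1}--\eqref{sys3} has a unique solution in $C([0,T];\HH)\cap L^2(0,T;\VV)$. For every $\tau>0$ it belongs to $H^1(\tau,T;\HH)\cap L^2(\tau,T;D(A))\cap C([\tau,T];\VV)$. The same holds for \eqref{adj} with $U(0)\in\HH$, and $\|U(t)\|\le e^{M(t-s)}\|U(s)\|$ for $s\le t$.
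\end{proposition}

\begin{proposition}\label{prop:freq}
Let $U$ solve \eqref{adj} with $U(0)\ne0$. Then $U(t)\ne0$ for all $t\in[0,T]$. The functions
\[
\Lambda(t)=\frac{\|A^{1/2}U(t)\|^2}{\|U(t)\|^2},\qquad \cN(t)=\Lambda(t)+1+M^2(T-t)
\]
are locally absolutely continuous on $(0,T]$, and almost everywhere
\begin{equation}\label{freq}
\cN'\le-\frac{\|(A-\Lambda)U\|^2}{\|U\|^2},\qquad \big|(\log\|U\|)'+\cN\big|\le 1+M+M^2T .
\end{equation}
\end{proposition}
\begin{proof}
We have $U'+AU=F$ with $\|F\|\le M\|U\|$. Put $Z=(A-\Lambda)U$, which is orthogonal to $U$. As long as $U\neq0$,
\[
\|U\|^2\Lambda'=2\langle Z,U'\rangle=-2\|Z\|^2+2\langle Z,F\rangle\le-\|Z\|^2+M^2\|U\|^2
\]
and $|(\log\|U\|)'+\Lambda|\le M$. This gives \eqref{freq}. Since $\cN$ is nonincreasing, $\log\|U\|$ cannot tend to $-\infty$ at a positive time.
\end{proof}

For vectors we use the norm $|U|=\max_i|U_i|$, so that $|P_iU_i|\le M|U|$. For $z=(t,x)$ we set
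\[
\cR_k(z,r)=[t-r/k,t+r/k]\times[x-r,x+r],\qquad \cC(z,r)=[t-r^2,t+r^2]\times[x-r,x+r].
\]
We call a function \emph{regular} if it is real and lies locally in the parabolic Sobolev space $W^{1,2}_p$ for every $p<\infty$. By \eqref{point}, solutions of \eqref{adj} are locally bounded in $Q$, and by interior $L^p$ theory they are regular. We shall use two standard interior estimates, namely the local maximum principle and the scaled $W^{1,2}_p$ estimate \cite[Chapter VII]{Lieb}. If $J\subset(0,1)$ is a compact interval and $\cC(z,\rho)\subset(0,T)\times J$, then
\begin{align}
\sup_{\cC(z,\rho/2)}|U_i|&\le C\Big(\frac1{|\cC(z,\rho)|}\int_{\cC(z,\rho)}|U_i|+\rho^2\|P_iU_i\|_{L^\infty(\cC(z,\rho))}\Big),\label{locmax}\\
|U(z')-U(z)|&\le C\,\frac r\rho\,\sup_{\cC(z,\rho)}|U|\qquad\text{for }z'\in\cC(z,r),\ r\le\rho/2,\label{lip}
\end{align}
where $C$ depends only on $J$, $M$ and the $a_i$.

\section{Pointwise weighted estimates}

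Constants may always depend on $n$, $T$, $M$, the $a_i$ and the boundary conditions. Assumptions \eqref{H2} and \eqref{H3} are not used before Lemma \ref{lem:one}.

We start with one equation, written in a space variable $X$ in which the diffusion coefficient is $1$. Let $k,r>0$, $\Gamma\ge1$ and $\cR=\cR_k(0,r)$. To a weight $\phi\in C^2(\cR)$ we attach the numbers and the constant coefficient operator
\[
\mu=\phi_X(0),\qquad q=\phi_t(0)+\mu^2,\qquad \cL=\partial_t^2+4\mu\,\partial_t\partial_X+4(\mu^2+q)\partial_X^2 .
\]
We require that
\begin{equation}\label{weight}
|\mu|\le\Gamma k,\qquad \frac{k^2}\Gamma\le q\le\Gamma k^2,\qquad |\phi_{XX}|+\frac{|\phi_{tX}|}k+\frac{|\phi_{tt}|}{k^2}\le\frac\Gamma{r^2}\ \text{ on }\cR .
\end{equation}
The quantity $\cL\phi(0)$ is the one whose positivity expresses pseudoconvexity in the usual Carleman estimates.

\begin{theorem}\label{thm:peak}
For every $\Gamma\ge1$ there are $\gamma,\eps_1\in(0,1)$ with the following property. Let $\phi$ satisfy \eqref{weight}, and let $w$ be regular near $\cR$ with $|w(0)|e^{\phi(0)}=1$ and
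\begin{equation}\label{scalar}
|w|e^\phi\le1,\qquad |w_t-w_{XX}|\le m|w_X|+m^2e^{-\phi}\qquad\text{in }\cR .
\end{equation}
If $kr\ge1/\eps_1$ and $0\le mr\le\eps_1$, then:
\begin{itemize}
\item[(a)] for $|t|\le\gamma r/k$ and every interval $I\subset[-\gamma r,\gamma r]$ of length at least $1/(\gamma k)$, we have $|w|e^\phi\ge1/4$ on at least half of the segment $\{t\}\times I$;
\item[(b)] $\min_\cR\cL\phi\le k^2/(\Gamma r^2)$.
\end{itemize}
\end{theorem}
\begin{proof}
In this proof $c$ and $C$ depend only on $\Gamma$. Multiplying $w$ by a constant, we may assume $\phi(0)=0$. Put
\[
\ell=\phi_t(0)t+\mu X,\qquad \varphi=\phi-\ell,\qquad v=e^\ell w,
\]
and introduce the variables
\[
y=\sqrt q\,(X-2\mu t),\qquad \sigma=2qt,\qquad \zeta=y+\ii\sigma .
\]
Then $\partial_X=\sqrt q\,\partial_y$ and $\partial_t+2\mu\partial_X=2q\,\partial_\sigma$, so that
\begin{equation}\label{conj}
e^\ell(w_t-w_{XX})=q\,(2v_\sigma-v_{yy}-v),\qquad \cL\phi=4q^2\Delta_\zeta\varphi .
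\end{equation}
By \eqref{weight}, $\cR$ contains the disc $|\zeta|<4L$ with $L=ckr$. On this disc $|\varphi|\le C|\zeta|^2/L^2$ and $|\nabla_\zeta\varphi|\le C/L$. Since $m\le\eps_1^2k$, \eqref{scalar} gives there
\[
|v|\le C,\qquad |2v_\sigma-v_{yy}-v|\le C\frac mk(1+|v_y|).
\]
We have $mL/k+1/L\le C\eps_1$. Lemma \ref{lem:hol}, applied to $v/C$, provides a holomorphic function $g$ such that
\begin{equation}\label{approx}
|g|\le C,\qquad |v-\re(e^{\ii y}g)|\le C\eps_1\qquad\text{for }|\zeta|<L .
\end{equation}
Hence $|g(0)|\ge1-C\eps_1$, and $|g'|\le C/L$ for $|\zeta|\le L/2$.

(a) On $\cR_k(0,\gamma r)$ we have $|\zeta|\le C\gamma L$, and therefore
\[
|w|e^\phi=|v|e^\varphi\ge|\cos(y+\arg g(0))|-C(\eps_1+\gamma).
\]
Take $\gamma$ and $\eps_1$ so small that $C(\eps_1+\gamma)\le1/4$ and $\gamma\sqrt\Gamma\le1/(4\pi)$. On $\{t\}\times I$ the variable $y$ then covers an interval of length at least $4\pi$. Since $|\cos|\ge1/2$ on two thirds of each interval of length $\pi$, (a) follows.

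(b) Let $|\zeta|=L/4$. Choose $y'$ with $|y'-y|\le\pi$ and $e^{\ii y'}g(\zeta)=|g(\zeta)|$, and put $\zeta'=y'+\ii\sigma$. By \eqref{approx} and the bounds on $g'$ and $\nabla\varphi$,
\[
|g(\zeta)|e^{\varphi(\zeta)}\le|v(\zeta')|e^{\varphi(\zeta')}+C\eps_1\le1+C\eps_1 .
\]
As $\log|g|$ is subharmonic and $|g(0)|\ge1-C\eps_1$, the mean of $\varphi$ on the circle $|\zeta|=L/4$ is at most $C\eps_1$. If (b) failed, \eqref{conj} would give $\Delta_\zeta\varphi\ge c/L^2$, and this mean would be at least $c/64$. This is impossible for small $\eps_1$.
\end{proof}

\begin{remark}\label{rk:use}
Theorem \ref{thm:peak} is applied to a solution $U$ of \eqref{adj} as follows. Suppose that $|U|e^\phi$ attains a positive maximum over a set $\Omega\subset Q$ at $z_1=(t_1,x_1)$. Choose $i$ with $|U_i(z_1)|=|U(z_1)|$, write $a=a_i$, and use the coordinates $t-t_1$ and $X=\int_{x_1}^xa^{-1/2}$. Then
\begin{equation}\label{liouville}
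P_i=\partial_t-\partial_X^2-\frac{a'}{2\sqrt a}\,\partial_X,\qquad \phi_X=\sqrt a\,\phi_x,\qquad \phi_{XX}=a\phi_{xx}+\tfrac12a'\phi_x .
\end{equation}
If the rectangle $\cR$, taken in these coordinates, lies in $\Omega$, then $w=U_i/\max_\Omega(|U|e^\phi)$ satisfies \eqref{scalar} with $m=\sqrt M+\max_\cR|a'|/\sqrt a$. The other diffusion coefficients play no role.
\end{remark}

The first consequence for the system is a lower bound on a fixed proportion of a rectangle.

\begin{theorem}\label{thm:measure}
Let $J\subset(0,1)$ be a compact interval and $\Gamma\ge1$. There are $\eta,\eps_0\in(0,1)$ with the following property. Let $z_0=(t_0,x_0)$, $\cR=\cR_k(z_0,R)\subset(0,T)\times J$ and $\ell=\lambda(t-t_0)+\mu(x-x_0)$. Assume that
\begin{gather}
|\mu|\le\Gamma k,\qquad k^2/\Gamma\le\lambda+a_i(x)\mu^2\le\Gamma k^2\quad(x\in J,\ 1\le i\le n),\label{m1}\\
R\le\eps_0,\qquad \max(1,|\mu|R^2)\le K\le\eps_0kR.\label{m2}
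\end{gather}
If $U$ solves \eqref{adj}, $U(z_0)\ne0$ and $|U|e^\ell\le e^K|U(z_0)|$ on $\cR$, then
\[
\big|\{z\in\cR:\ |U(z)|e^{\ell(z)}\ge e^{-2K}|U(z_0)|\}\big|\ge\eta|\cR| .
\]
\end{theorem}
\begin{proof}
Normalize $|U(z_0)|=1$. We identify $\cR$ with $[-1,1]^2$ through $\xi=(k(t-t_0),x-x_0)/R$, and use the Euclidean norm for $\xi$. For $p\in\mathbb R^2$ with $|p|\le1/4$, put
\[
\phi_p=\ell-8K|\xi-p|^2,\qquad F_p=|U|e^{\phi_p},
\]
and let $\xi_p$ be a maximum point of $F_p$ on $\cR$. We have
\[
e^{-K/2}\le F_p(0)\le F_p(\xi_p)\le e^{K-8K|\xi_p-p|^2},
\]
so $|\xi_p-p|<1/2$ and $|\xi_p|<3/4$. On the set $G_p=\{F_p\ge F_p(\xi_p)/4\}$ we have $|U|e^\ell\ge e^{-K/2}/4\ge e^{-2K}$. It is therefore enough to bound the measure of a finite union of sets $G_p$ from below. The constants that follow depend on $J$ and $\Gamma$, but not on $\eps_0$.

We apply Remark \ref{rk:use} at $\xi_p$ with $r=cR/\sqrt K$, where $c$ is small enough for the corresponding rectangle to lie in $\cR$. By \eqref{m2} and \eqref{liouville},
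\begin{gather*}
|\partial_x\phi_p-\mu|\le C\eps_0k,\qquad |\partial_t\phi_p-\lambda|\le C\eps_0k^2,\\
|\partial_X^2\phi_p|\le C(K/R^2+|\mu|)\le C/r^2,\qquad \partial_t\partial_X\phi_p=0,\qquad |\partial_t^2\phi_p|\le Ck^2/r^2 .
\end{gather*}
In view of \eqref{m1}, condition \eqref{weight} holds with a fixed constant when $\eps_0$ is small. Moreover $kr\ge c/\eps_0$ and $mr\le C\eps_0$. So Theorem \ref{thm:peak}(a) applies. Since $dX/dx$ is bounded above and below on $J$, there is $c_1>0$ such that, for $\varrho=c_1/\sqrt K$ and small $\eps_0$:
\begin{equation}\label{wide}
\parbox{0.8\textwidth}{$G_p$ contains a proportion at least $c_1$ of every segment of length $\varrho$ that is parallel to the $x$-axis and lies in $\xi_p+[-4\varrho,4\varrho]^2$.}
\end{equation}
The length condition in (a) holds because such a segment has $X$-length at least $c\,c_1/(\eps_0k)$.

Let $S_p=\xi_p+[-\varrho,\varrho]^2$. Suppose that $S_p$ meets $S_{p'}$, where $p\ne p'$, and put $\mathbf e=(p'-p)/|p'-p|$. Applying \eqref{wide} to the segment centred at $\xi_{p'}+\varrho\mathbf e$, we find $\xi\in G_p$ with $(\xi-\xi_{p'})\cdot\mathbf e\ge\varrho/2$. Then
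\[
1\ge\frac{F_{p'}(\xi)}{F_{p'}(\xi_{p'})}=\frac{F_p(\xi)}{F_p(\xi_{p'})}\,e^{16K(\xi-\xi_{p'})\cdot(p'-p)}\ge\frac14e^{8K\varrho|p'-p|},
\]
and so $|p'-p|<1/(c_1\sqrt K)$.

Take a maximal family of points $p$ in the disc $|p|\le1/4$ with mutual distances at least $1/(c_1\sqrt K)$. The discs of that radius around them cover $|p|\le1/4$, so there are at least $c_1^2K/16$ points. The corresponding squares $S_p$ are disjoint, and $|G_p\cap S_p|\ge4c_1\varrho^2=4c_1^3/K$ by \eqref{wide}. The theorem follows with $\eta=c_1^5/16$.
\end{proof}

The rectangles in Theorem \ref{thm:measure} can be very thin, so we need a strong notion of density. We call $z$ a \emph{strong density point} of a measurable set $S\subset\mathbb R^2$ if $|S\cap\cR|/|\cR|\to1$ as $\operatorname{diam}\cR\to0$, where $\cR$ ranges over all rectangles centred at $z$ with sides parallel to the axes. Saks' strong density theorem states that almost every point of $S$ has this property, see \cite{JMZ}.

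Our next result is unique continuation from sets of positive measure. For a single uniformly parabolic equation, results of this kind are known \cite{BZ}.

\begin{theorem}\label{thm:ucp}
A solution of \eqref{adj} that vanishes on a subset of $Q$ of positive measure is identically zero.
\end{theorem}
\begin{proof}
Let $z_*=(t_*,x_*)\in Q$ be a strong density point of $\{U=0\}$, and let $b\in(x_*,1)$. We show that $U(t_*,\cdot)=0$ on $[x_*,b)$. By symmetry this gives $U(t_*)=0$, and Proposition \ref{prop:freq} concludes.

Let $J\subset(0,1)$ be a compact interval with $[x_*,b]$ in its interior. Write $s=t_*-t$, $\xi=x-x_*$ and $\Omega=\{0<s\le t_*/2,\ x\in J\}$. We may assume $|U|\le1$ on $\Omega$.

\emph{Step 1: decay near $x_*$.} Fix $c_0\ge1$ with $4c_0a_i\ge2$ on $J$ for all $i$. For $\nu\ge1$ let
\[
\phi=-c_0\big(\nu^2s+\xi^2/s\big).
\]
We claim that for every sufficiently small $R>0$,
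\begin{equation}\label{cusp}
|U|e^\phi\le e^{-2c_0\nu R}\quad\text{on }\Omega,\qquad\text{for all }\nu\ge1 .
\end{equation}
Suppose that this fails for some $\nu$. Since $U(z_*)=0$, the function $|U|e^\phi$ tends to $0$ uniformly as $s\to0$. So it attains its maximum at some $z_0\in\Omega$. Let $(s,\xi)$ be the coordinates of $z_0$, and put $k^2=\nu^2+\xi^2/s^2$. From $\nu^2s+\xi^2/s<2\nu R$ we get $\nu s<2R$ and $|\xi|<R$. Thus
\[
s\le2R,\qquad |\xi|\le ks\le3R .
\]
For small $R$, the sets $\cR_k(z_0,ks/2)$ and $\cC(z_0,\sqrt s/2)$ lie in $\Omega$. The constants below do not depend on $\nu$ or $R$.

Let $\lambda=\phi_t(z_0)=c_0(\nu^2-\xi^2/s^2)$ and $\mu=\phi_x(z_0)=-2c_0\xi/s$, and define $\ell$ as in Theorem \ref{thm:measure}. Then
\[
\lambda+a_i\mu^2=c_0\nu^2+c_0(4c_0a_i-1)\xi^2/s^2\in[k^2,Ck^2],
\]
so \eqref{m1} holds with a fixed $\Gamma$. Let $\eta,\eps_0$ be the corresponding constants. On $\cR_k(z_0,ks/2)$ we have $|\phi_{xx}|+|\phi_{tx}|/k+|\phi_{tt}|/k^2\le C/s$. By Taylor's formula and the maximality of $z_0$, there is $C_1\ge1$ such that, for $0<\theta\le1/2$,
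\[
|U|e^\ell\le e^K|U(z_0)|\quad\text{on }\cR_k(z_0,\theta ks),\qquad K=C_1\theta^2k^2s .
\]
Fix $\theta=\min(1/2,\eps_0/C_1)$.

Assume first that $K\ge1$. Then \eqref{m2} holds for the radius $\theta ks$ when $R$ is small, because $K\le\eps_0k\cdot\theta ks$ and $|\mu|(\theta ks)^2\le2c_0ks\,K\le6c_0RK$. By Theorem \ref{thm:measure}, $U\ne0$ on a proportion at least $\eta\theta^2/4$ of $\cR_k(z_*,2ks)$.

Assume now that $K<1$. Then $k^2s\le C$, so $|\xi|\le C\sqrt s$ and $|\phi|\le C$ on $\cC(z_0,\sqrt s/2)$. Hence $|U|\le C|U(z_0)|$ there, and \eqref{lip} shows that $U\ne0$ on $\cC(z_0,c\sqrt s)$. This set is a fixed proportion of $\cC(z_*,C\sqrt s)$.

In both cases $U\neq0$ on a fixed proportion of a rectangle centred at $z_*$ of diameter at most $C\sqrt R$. For small $R$ this contradicts the choice of $z_*$, and \eqref{cusp} is proved. Fix such an $R<\min(t_*/2,b-x_*)$. Taking $\nu=R/s$ in \eqref{cusp}, we obtain
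\begin{equation}\label{decay}
|U|\le e^{-R^2/(2s)}\qquad\text{for }0<s\le R,\ |\xi|\le R/2 .
\end{equation}

\emph{Step 2: propagation up to $b$.} Let $\psi(x)=\frac12R^2(e^{-px}-e^{-pb})$, where $p\ge1$ and $p\ge|a_i'|/a_i$ on $J$ for all $i$. By \eqref{liouville} there is $\beta\in(0,1)$ such that, for each choice of $i$,
\[
\psi\le R^2/2\le1,\qquad \psi_X^2\ge2\beta,\qquad \psi_{XX}\ge0\qquad\text{on }J .
\]
For $\eps>0$ we now use the weight
\[
\phi=\frac{\psi(x)}s-\frac{\eps}{s^{1+\beta}}\qquad\text{on }\Omega'=\{0<s\le R,\ x\in J,\ x\ge x_*\}.
\]
Again $|U|e^\phi$ attains its maximum, at a point $z_1$ with coordinates $(s_1,x_1)$. Suppose that this maximum exceeds $1$. Then $\phi(z_1)>0$, so $\eps s_1^{-\beta}<\psi(x_1)$ and $x_1<b$. Also $x_1>x_*+R/2$ by \eqref{decay}. At $z_1$ we have
\begin{gather*}
s^2\phi_t=\psi-(1+\beta)\eps s^{-\beta}\in[-\beta,1],\qquad s\phi_X=s^2\phi_{tX}=\psi_X,\\
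s^3\phi_{tt}=2\psi-(1+\beta)(2+\beta)\eps s^{-\beta}\in[-4\beta,2].
\end{gather*}
In particular $\beta\le s_1^2q\le C$.

Apply Remark \ref{rk:use} with $k=1/s_1$ and $r=\sqrt{s_1}$. For small $s_1$ the rectangle lies in $\Omega'$. On it, $0\le s_1\phi_{XX}\le C$, while $s_1^3\phi_{tt}$ and $s_1^2\phi_{tX}$ differ from their values at $z_1$ by $O(\sqrt{s_1})$, uniformly in $\eps$. So \eqref{weight} holds with some $\Gamma\ge1/\beta$ independent of $\eps$, and on the rectangle
\[
\cL\phi\ge s_1^{-3}\big(-4\beta+8\beta-C\sqrt{s_1}\big)\ge3\beta k^2/r^2 .
\]
Since $kr=s_1^{-1/2}$ and $mr\le C\sqrt{s_1}$, this contradicts Theorem \ref{thm:peak}(b) when $s_1$ is small. Hence $s_1\ge s_0$ for some $s_0>0$ independent of $\eps$.

In all cases $|U|e^\phi\le e^{1/s_0}$ on $\Omega'$. Letting $\eps\to0$ gives $|U|\le e^{1/s_0}e^{-\psi(x)/s}$. Letting $s\to0$ gives $U(t_*,x)=0$ for $x_*\le x<b$.
\end{proof}

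The following estimate carries smallness from the interior to a polynomially small distance from the endpoints. One weight serves all the equations, whatever their rates of degeneracy.

\begin{theorem}\label{thm:barrier}
Let $x_0\in(0,1)$ and $0<R<d(x_0)/2$. There are $p\ge3$ and $N_1\ge1$ with the following property. Let $N\ge N_1$, $\delta=N^{-1/(4p)}$, and $z_0=(t_0,x_0)$ with $\cR_N(z_0,R)\subset Q$. Let $U$ solve \eqref{adj}, and suppose that $\widetilde U=e^{N^2(t-t_0)}U$ satisfies
\[
|\widetilde U|\le1\ \text{ for }|t-t_0|\le R/N,\ d(x)\ge\delta/4,\qquad |\widetilde U|\le e^{-\sqrt N}\ \text{ on }\cR_N(z_0,R).
\]
Then $|U(t_0,x)|\le\exp(-\frac12N^{1/4})$ whenever $d(x)\ge\delta$.
\end{theorem}
\begin{proof}
By symmetry it is enough to treat $\delta\le x\le x_0$. Put $\tau=N(t-t_0)/R$ and
\[
\psi=\big(x(1-\tau^2)\big)^p,\qquad \phi=N^2(t-t_0)+\sqrt N\big(\psi-(\delta/2)^p\big).
\]
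Let $a$ be any of the $a_i$, with its variable $X$, and put $\Theta=(1-\tau^2)^{-2}+a/x^2$. On $(0,x_0]$ we have $x|a'|\le Ca$ and $a/x^2\ge c$ by \eqref{abounds}. For $|\tau|<1$, $x\le x_0$ and large $p$,
\[
\frac{\psi_{\tau\tau}}\psi=\frac{2p\,((2p-1)\tau^2-1)}{(1-\tau^2)^2}\ge\frac1{(1-\tau^2)^2}-12p,\qquad
\frac{\psi_{XX}}\psi=\frac{pa}{x^2}\Big(p-1+\frac{xa'}{2a}\Big)\ge\frac{p^2a}{2x^2}.
\]
For the first inequality, treat $\tau^2\ge1/2$ and $\tau^2\le1/2$ separately. We can therefore fix $p\ge3$, independent of $i$ and $N$, such that
\begin{equation}\label{convex}
R^{-2}\psi_{\tau\tau}+4\psi_{XX}\ge\psi\Theta .
\end{equation}
With constants depending on $p$, we also have
\begin{equation}\label{derivs}
|\psi_\tau|+|\psi_X|\le C\psi\Theta^{1/2},\qquad |\psi_{\tau\tau}|+|\psi_{\tau X}|+|\psi_{XX}|\le C\psi\Theta .
\end{equation}

We claim that $|U|e^\phi\le1$ on $\Omega=\{|\tau|\le1,\ \delta/4\le x\le x_0\}$ for large $N$. Otherwise, the maximum is attained at a point $z_1$, with coordinates $(\tau_1,x_1)$, where the hypotheses force
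\[
x_1(1-\tau_1^2)>\delta/2,\qquad x_1<x_0-R .
\]
Choose $i$ as in Remark \ref{rk:use}. Let $\psi_1,\Theta_1$ be the values of $\psi,\Theta$ at $z_1$, and take
\[
k=N,\qquad r=(\sqrt N\,\psi_1\Theta_1)^{-1/2}.
\]
We have $1\le\Theta_1\le C\delta^{-2}\le CN^{1/6}$ and $\sqrt N\psi_1\ge2^{-p}N^{1/4}$. Hence, uniformly in $z_1$ as $N\to\infty$,
\[
r\Theta_1^{1/2}\to0,\qquad kr\to\infty .
\]
The first limit means that $r=o(1-\tau_1^2)$ and $r=o(x_1/\sqrt{a(x_1)})$. As $x|a'|\le Ca$, the quantities $x$, $a$ and $1-\tau^2$ vary only by factors $1+o(1)$ on the rectangle of Remark \ref{rk:use}. So this rectangle lies in $\Omega$, we have $\psi\Theta=(1+o(1))\psi_1\Theta_1$ on it, and $mr\le Cr\Theta_1^{1/2}\to0$.

By \eqref{derivs}, $\mu=o(N)$ and $q=(1+o(1))N^2$, and \eqref{weight} holds with some $\Gamma\ge3$ independent of $N$. By \eqref{convex}, on the whole rectangle
\[
\cL\phi=N^{5/2}\big(R^{-2}\psi_{\tau\tau}+4\psi_{XX}+o(\psi\Theta)\big)\ge\frac{k^2}{2r^2}.
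\]
This contradicts Theorem \ref{thm:peak}(b) and proves the claim. Finally, for $\tau=0$ and $x\ge\delta$ we have $\phi\ge\sqrt N\delta^p(1-2^{-p})\ge\frac12N^{1/4}$.
\end{proof}

To work with one force, we must recover all components from $U_1$. Assume \eqref{H2} and \eqref{H3} from now on. There are a compact set $D_0\subset D$ of positive measure, a number $b_0>0$ and signs $\varsigma_i\in\{-1,1\}$ such that
\begin{equation}\label{sign}
\varsigma_i\,b_{i+1,i}\ge b_0\quad\text{a.e. on }D_0,\qquad 1\le i<n .
\end{equation}
The set $D_0$ may have empty interior. By the strong density theorem and Egorov's theorem, we can choose compact sets $D_0\supset D_1\supset\dots\supset D_{n+1}$ of positive measure such that, for $0\le i\le n$,
\begin{equation}\label{unif}
\frac{|\cR\setminus D_i|}{|\cR|}\to0\quad\text{as }\operatorname{diam}\cR\to0,\text{ uniformly over rectangles $\cR$ centred in }D_{i+1}.
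\end{equation}

\begin{lemma}\label{lem:one}
Let $m_0=12^n$. There is $\rho_0>0$, depending on the $b_{ij}$ and on $D$ only through $M$, $b_0$ and $D_0$, with the following property. If $z\in D_n$, $0<\rho\le\rho_0$, and $U$ solves \eqref{adj} with
\[
|U|\le1\ \text{ on }\cC(z,\rho),\qquad \|U_1\|_{L^1(D)}\le\rho^{m_0},
\]
then $|U(z)|\le\rho$.
\end{lemma}
\begin{proof}
We prove by induction on $i\le n$ the following statement, for all sufficiently small $\rho$:
\begin{center}
if $z\in D_i$, $|U|\le1$ on $\cC(z,\rho)$ and $\|U_1\|_{L^1(D)}\le\rho^{12^i}$, then $|U_j(z)|\le\rho$ for all $j\le i$.
\end{center}
Let $i=1$. By \eqref{unif}, the set $D_0\cap\cC(z,\rho^3)$ has measure at least $\rho^9$, so it contains a point where $|U_1|\le\rho^3$. By \eqref{lip}, $|U_1(z)|\le\rho^3+C\rho^2\le\rho$.

Assume the statement for some $i<n$, and let $z$ and $U$ satisfy the hypotheses for $i+1$. Applying the statement with $\rho^{12}$ in place of $\rho$, we get
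\begin{equation}\label{prev}
|U_j|\le\rho^{12}\quad\text{on }D_i\cap\cC(z,\rho/2),\qquad j\le i .
\end{equation}
Let $\rho^5\le r\le\rho/2$, so that $\rho^{12}\le(r/\rho)^3$. Denote by $S(r)$ and $I(r)$ the supremum and the mean of $|U_i|$ on $\cC(z,r)$, and put $\beta=|U_{i+1}(z)|$. By \eqref{prev} and \eqref{unif},
\begin{equation}\label{mean}
I(r)\le o(1)S(r)+(r/\rho)^3,
\end{equation}
where $o(1)\to0$ as $\rho\to0$, uniformly in $z$ and $r$. By \eqref{H2}, \eqref{lip}, and \eqref{prev} at the point $z$,
\begin{equation}\label{frozen}
|P_iU_i+b_{i+1,i}\,U_{i+1}(z)|\le Cr/\rho\qquad\text{a.e. on }\cC(z,r).
\end{equation}
Let $0\le\chi\le1$ be a smooth function supported in $\cC(z,r)$, equal to $1$ on $\cC(z,r/2)$, with $|\chi_t|+|(a_i\chi_x)_x|\le Cr^{-2}$. Since $D_i\subset D_0$, \eqref{sign} and \eqref{unif} give $|\int\chi\, b_{i+1,i}|\ge cr^3$ for small $\rho$. We test \eqref{frozen} against $\chi$ and integrate by parts. This gives
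\[
r^2\beta\le C\big(I(r)+r^3/\rho\big).
\]
On the other hand, \eqref{locmax} and \eqref{frozen} give $S(r/2)\le C(I(r)+r^2\beta+r^3/\rho)$. Combining both with \eqref{mean}, we obtain for small $\rho$
\begin{equation}\label{iter}
S(r/2)+r^2\beta\le\tfrac1{16}S(r)+C_1(r/\rho)^3 .
\end{equation}
Since $S(\rho/2)\le1$, iteration yields $S(r)\le\max(8,16C_1)(r/\rho)^3$ for all $r=2^{-l}\rho$ in $[\rho^5,\rho/2]$. Take the one that lies in $[\rho^5,2\rho^5)$. Then \eqref{iter} gives $\beta\le Cr/\rho^3\le2C\rho^2\le\rho$. Together with \eqref{prev}, this is the statement for $i+1$.
\end{proof}

\section{Observability and null controllability of linear systems}

\begin{theorem}\label{thm:obs}
Assume \eqref{H1}--\eqref{H3}. There is $C>0$ such that every solution of \eqref{adj} satisfies
\begin{equation}\label{obs}
\|U(T)\|\le C\iint_D|U_1(t,x)|\,dx\,dt .
\end{equation}
The constant depends on the $b_{ij}$ and on $D$ only through $M$ and the data $b_0$, $D_0$ of \eqref{sign}.
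\end{theorem}
\begin{proof}
\emph{Step 1: parameters.} Choose $t_1$ such that both $D_{n+1}\cap\{t<t_1\}$ and $D_{n+1}\cap\{t>t_1\}$ have positive measure. By Fubini's theorem there is $x_0$ for which
\[
E=\{t<t_1:\ (t,x_0)\in D_{n+1}\}
\]
has positive measure. Note that $E$ is relatively compact in $(0,T)$. Let $J\subset(0,1)$ be a compact interval with $x_0$ in its interior, and let $\eta,\eps_0$ be given by Theorem \ref{thm:measure} with $\Gamma=1$. By \eqref{unif} we can fix $R\le\min(\eps_0,1/8)$ such that $[x_0-2R,x_0+2R]\subset J$ and
\begin{equation}\label{dense}
|\cR_N(z,2R)\setminus D_n|<\tfrac\eta4\,|\cR_N(z,2R)|\qquad\text{for all }z\in D_{n+1},\ N\ge1 .
\end{equation}
Let $p$ be given by Theorem \ref{thm:barrier}, and put $\theta=(2-\kappa)/(16p)$. None of these choices depends on $U$.

\emph{Step 2: a good time.} Let $U\not\equiv0$, and let $\cN$ be as in Proposition \ref{prop:freq}. The function $\Phi=\cN^{-\theta}$ is nondecreasing with values in $(0,1]$, so $\|\Phi'\|_{L^1(0,T)}\le1$. Put $L=4/|E|$. By the Hardy--Littlewood inequality, the uncentred maximal function of $\Phi'$ exceeds $L$ on a set of measure at most $|E|/2$. Hence there is $t_0\in E$ at which $U(t_0)\in D(A)$, \eqref{freq} holds, and
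\begin{equation}\label{good}
|\Phi(t)-\Phi(t_0)|\le L|t-t_0|\qquad(0<t<T).
\end{equation}
Put $N=\cN(t_0)^{1/2}$ and $z_0=(t_0,x_0)$. We treat large and bounded $N$ separately.

\emph{Step 3: large $N$.} We show that there is $N_0$, independent of $U$, such that \eqref{obs} holds with $C=1$ if $N\ge N_0$. Normalize $\|U(t_0)\|=1$, and put $\widetilde U=e^{N^2(t-t_0)}U$ and $\delta=N^{-1/(4p)}$. Since $\Phi'(t_0)\le L$ and $|\Lambda(t_0)-N^2|\le C$, the first inequality in \eqref{freq} gives
\begin{equation}\label{quasi}
\|(A-N^2)U(t_0)\|^2\le CN^{2+2\theta}.
\end{equation}
For $|t-t_0|\le1/N$, \eqref{good} gives $|\Phi(t)/\Phi(t_0)-1|\le LN^{2\theta-1}$, and hence $|\cN(t)-N^2|\le CN^{1+2\theta}$. We integrate the second inequality in \eqref{freq}, and then use \eqref{point} with $\|U\|_\VV^2\le\cN\|U\|^2$. With $H=\exp(CN^{2\theta})$ for a suitable $C$, this yields
\begin{equation}\label{upper}
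\|\widetilde U(t)\|\le H,\qquad |\widetilde U(t,x)|\le H\qquad\text{for }|t-t_0|\le1/N,\ d(x)\ge\delta/4 .
\end{equation}
In particular, for large $N$,
\[
\|U(T)\|\le e^{MT}\|U(t_0+1/N)\|\le e^{MT}He^{-N}\le e^{-N/2}.
\]
It therefore suffices to derive a contradiction from the assumption $\|U_1\|_{L^1(D)}\le e^{-N/2}$.

Let $z=(t,x)\in D_n\cap\cR_N(z_0,2R)$ and $\rho=e^{-N/(4m_0)}$. Multiply the solution $U$ by the constant $e^{N^2(t-t_0)}/(2H)$. The result is bounded by $1$ on $\cC(z,\rho)$, by \eqref{upper} and because $N^2\rho^2\to0$. Its first component has $L^1(D)$ norm at most $e^{2RN-N/2}\le\rho^{m_0}$. So Lemma \ref{lem:one} gives, for large $N$,
\begin{equation}\label{onD}
|\widetilde U|\le2H\rho<He^{-3\sqrt N}\qquad\text{on }D_n\cap\cR_N(z_0,2R).
\end{equation}

Suppose that $|\widetilde U(z')|>He^{-\sqrt N}$ at some $z'\in\cR_N(z_0,R)$. By \eqref{upper}, Theorem \ref{thm:measure} applies on $\cR_N(z',R)$ with $k=N$, $\lambda=N^2$, $\mu=0$ and $K=\sqrt N$. It shows that $|\widetilde U|\ge He^{-3\sqrt N}$ on a proportion at least $\eta/4$ of $\cR_N(z_0,2R)$. This contradicts \eqref{dense} and \eqref{onD}. Hence $|\widetilde U|\le He^{-\sqrt N}$ on $\cR_N(z_0,R)$.

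Theorem \ref{thm:barrier}, applied to $U/H$, now gives $|U(t_0,x)|\le H\exp(-\frac12N^{1/4})$ for $d(x)\ge\delta$. We apply Lemma \ref{lem:end} to each component of $U(t_0)$, and use \eqref{quasi} and $\delta^{2-\kappa}=N^{-4\theta}$. We obtain
\[
1=\|U(t_0)\|^2\le CH^2e^{-N^{1/4}}+CN^{-2\theta}.
\]
Since $2\theta<1/4$, this is false for large $N$. This fixes $N_0$.

\emph{Step 4: bounded $N$.} If $N\le N_0$, then $\cN\le N_0^2$ on $[t_1,T]$. It is enough to prove that $\|U(t_1)\|\le C\|U_1\|_{L^1(D_0)}$ for all solutions with this last property. Suppose not. Then there are coefficients $b^l_{ij}$ satisfying \eqref{H2}, \eqref{sign} and $n\|b_{ij}^l\|_\infty\le M$, and corresponding solutions $U^l$, such that
\[
\|U^l(t_1)\|=1,\qquad \sup_{[t_1,T]}\|U^l\|_\VV\le N_0e^{MT},\qquad \|U_1^l\|_{L^1(D_0)}\to0 .
\]
The derivatives $\partial_tU^l$ are bounded in $L^\infty(t_1,T;\VV')$, and $\VV\subset\HH$ is compact. Along a subsequence, $U^l\to U$ in $C([t_1,T];\HH)$ and the $b^l_{ij}$ converge weakly-$*$. The limit $U$ solves a system of the form \eqref{adj} on $(t_1,T)$, and $\|U(t_1)\|=1$. The bound in $\VV$ implies that $U^l\to U$ pointwise in $(t_1,T)\times(0,1)$.

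Let $z\in D_n\cap\{t>t_1\}$. By \eqref{point}, $|U^l|\le C$ near $z$, uniformly in $l$. For each small $\rho$, Lemma \ref{lem:one} with $D=D_0$ gives $|U^l(z)|\le C\rho$ for large $l$. So $U$ vanishes on $D_n\cap\{t>t_1\}$, which has positive measure. Theorem \ref{thm:ucp}, applied on $(t_1,T)$, gives $U\equiv0$. This contradicts $\|U(t_1)\|=1$.
\end{proof}

\begin{theorem}\label{thm:null}
Let $T>0$ and assume \eqref{H1}--\eqref{H3}. There is $C>0$ such that, for every $u^0\in L^2(0,1)^n$, there is $h\in L^\infty(D)$ with $\|h\|_{L^\infty(D)}\le C\|u^0\|$ for which the solution of \eqref{sys1}--\eqref{sys3} satisfies $u(T)=0$.
\end{theorem}
\begin{proof}
Let $B=(b_{ij})$. For $Z^T\in\HH$, let $Z$ solve $-Z'+AZ+B^\top Z=0$ with $Z(T)=Z^T$. The hypotheses are invariant under $t\mapsto T-t$, so Theorem \ref{thm:obs} gives $\|Z(0)\|\le C\|Z_1\|_{L^1(D)}$. Thus $Z_1|_D\mapsto-\langle u^0,Z(0)\rangle$ is a well defined functional on a subspace of $L^1(D)$, of norm at most $C\|u^0\|$. By the Hahn--Banach theorem it is represented by some $h\in L^\infty(D)$ with the same bound. For this control,
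\[
\langle u(T),Z^T\rangle=\langle u^0,Z(0)\rangle+\iint_DhZ_1=0\qquad\text{for every }Z^T\in\HH .\qedhere
\]
\end{proof}

For the system of \cite{source} this reads as follows.

\begin{corollary}\label{cor}
Let $\alpha_1,\alpha_2\in[0,2)$, let $b_{ij}\in L^\infty(Q)$, and let $D\subset Q$ be measurable. Consider
\begin{align*}
u_t-(x^{\alpha_1}u_x)_x+b_{11}u+b_{12}v&=h1_D,\\
v_t-(x^{\alpha_2}v_x)_x+b_{21}u+b_{22}v&=0,
\end{align*}
with Dirichlet conditions at $x=1$. At $x=0$, impose the Dirichlet condition on a component whose exponent is less than $1$, and the zero flux condition otherwise. If $b_{21}1_D$ is not zero almost everywhere, then the system is null controllable at time $T$ with bounded controls.
\end{corollary}

\begin{remark}
Neither hypothesis of Corollary \ref{cor} can be dropped.
\begin{itemize}
\item For $\alpha\ge2$, the equation $y_t-(x^\alpha y_x)_x=f1_\omega$ with $\omega\Subset(0,1)$ is not null controllable \cite{CMV}. Take $D=(0,T)\times\omega$, $b_{21}=1_\omega$ and the other $b_{ij}$ equal to zero. Each component then solves a scalar equation with a source supported in $\omega$. So the conclusion fails as soon as one exponent reaches $2$.
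\item If $b_{21}$ vanishes outside $D$, for instance if $D=Q$, the condition on $b_{21}$ is necessary and sufficient. Indeed, if $b_{21}=0$ and $v(0)\neq0$, then $v(T)\ne0$ by Proposition \ref{prop:freq} with $n=1$.
\item It is not enough that $b_{21}$ be nonzero somewhere in $Q$; this phenomenon is studied in \cite{BO}. Let $\alpha_1=\alpha_2=0$, $D=(0,T)\times\omega$ and $0\ne\chi\in C_c^\infty((0,1)\setminus\overline\omega)$. Take $b_{21}=(\chi''+\pi^2\chi)/\sin\pi x$ and the other $b_{ij}$ equal to zero. Then $U=e^{-\pi^2t}(\chi,\sin\pi x)$ solves \eqref{adj}, and $U_1=0$ on $D$.
\end{itemize}
\end{remark}

\section{Appendix 1}

We prove the approximation lemma used in Theorem \ref{thm:peak}. The fundamental solution in the proof is the Faddeev type Green function of the heat operator, familiar from inverse scattering for the Kadomtsev--Petviashvili equation \cite{ABF}. We write $\zeta=y+\ii\sigma$, $B_r=\{|\zeta|<r\}$ and $P_0=2\partial_\sigma-\partial_y^2-1$.

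\begin{lemma}\label{lem:hol}
There is an absolute constant $C$ with the following property. Let $L\ge1$, $0\le\eps\le1$, and let $v$ be regular in $B_{4L}$ with $|v|\le1$ and $|P_0v|\le\eps(1+|v_y|)$. Then there is a holomorphic function $g$ on $B_L$ such that
\[
|g|\le C,\qquad |v-\re(e^{\ii y}g)|\le C(\eps L+1/L)\qquad\text{on }B_L .
\]
\end{lemma}
\begin{proof}
Put $e_\zeta(\xi)=\exp(\ii y\xi-\sigma(\xi^2-1)/2)$ and
\[
\cE(\zeta)=\frac1{4\pi}\Big(1_{\{\sigma>0\}}\int_{\mathbb R}e_\zeta(\xi)\,d\xi-\int_{-1}^1e_\zeta(\xi)\,d\xi\Big),\qquad
\cE_0(\zeta)=\frac1{2\pi}\re\frac{\ii e^{\ii y}}\zeta .
\]
The first term of $\cE$ is the Gaussian fundamental solution of $P_0$. The second is smooth and is annihilated by $P_0$. So $\cE$ is a fundamental solution of $P_0$. We claim that almost everywhere
\begin{equation}\label{kernel}
|\cE(\zeta)|\le C|\zeta|^{-1},\qquad |\cE(\zeta)-\cE_0(\zeta)|\le C|\zeta|^{-2}.
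\end{equation}
Both functions are even in $y$, so let $y>0$. With $\xi=1+\tau$ we have
\[
e_\zeta(\xi)=e^{\ii y}e^{(\ii y-\sigma)\tau}e^{-\sigma\tau^2/2}.
\]

If $\sigma>0$, then $2\pi\cE=\re\int_1^\infty e_\zeta$. The integrand decays exponentially in the sector $0\le\arg\tau\le\pi/4$, so the path can be moved to the ray $\arg\tau=\pi/4$.

If $\sigma<0$, then $2\pi\cE=\re\int_1^0e_\zeta$. We may continue the path from $0$ to $\ii\infty$ along the imaginary axis, since this adds a purely imaginary number. In the sector $\pi/2\le\arg\tau\le3\pi/4$ we have $|e_\zeta|\le e^{-y\im\tau}$, so the path can be moved to the ray $\arg\tau=3\pi/4$.

In both cases, on the ray, $\tau^2$ is purely imaginary and $|e^{(\ii y-\sigma)\tau}|=e^{-(y+|\sigma|)|\tau|/\sqrt2}$. This gives the first bound in \eqref{kernel}. Replacing $e^{-\sigma\tau^2/2}$ by $1$ turns $\cE$ into $\cE_0$, because $1/(\sigma-\ii y)=\ii/\zeta$. The error is at most $\int_0^\infty|\sigma|s^2e^{-|\zeta|s/\sqrt2}\,ds\le C|\zeta|^{-2}$, which proves \eqref{kernel}.

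Since $|v|\le1$ and $|2v_\sigma-v_{yy}|\le2+|v_y|$, the interior gradient estimate on unit discs gives $|v_y|\le C$ on $B_{3L}$. Let $\chi\in C_c^\infty(B_{3L})$ be a standard cut-off function equal to $1$ on $B_{2L}$. Then
\[
P_0(\chi v)=\chi P_0v+f,\qquad f=2\chi_\sigma v-2\chi_yv_y-\chi_{yy}v .
\]
The function $f$ is real, is supported in $B_{3L}\setminus B_{2L}$, and satisfies $|f|\le C/L$. On $B_L$ we have
\[
v=\cE*(\chi P_0v)+(\cE-\cE_0)*f+\cE_0*f .
\]
By \eqref{kernel}, the first two terms are bounded by $C\eps L$ and $C/L$. The third equals $\re(e^{\ii y}g)$, where
\[
g(\zeta)=\frac{\ii}{2\pi}\iint\frac{e^{-\ii y'}f(\zeta')}{\zeta-\zeta'}\,dy'\,d\sigma'
\]
is holomorphic and bounded by $C$ on $B_L$.
\end{proof}

\section{Appendix 2}

The last lemma says that an approximate eigenfunction of $A_i$ cannot concentrate at an endpoint. The multiplier is of the kind used for degenerate wave equations by Alabau-Boussouira, Cannarsa and Leugering \cite{ACL}.

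\begin{lemma}\label{lem:end}
There is $C>0$ such that, for $1/N\le\delta\le\delta_0$ and $w\in D(A_i)$,
\[
\|w\|^2\le C\int_{\{d\ge\delta\}}w^2\,dx+CN^{-2}\delta^{2-\kappa}\|(A_i-N^2)w\|^2 .
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to estimate $\int_0^\delta w^2$. Write $a=a_i$ and
\[
F=(aw')'+N^2w,\qquad e=a(w')^2+N^2w^2,\qquad G=xe+\tfrac\kappa2\,aww' .
\]
We have $e'=2w'F-a'(w')^2$ and $(aww')'=a(w')^2-N^2w^2+wF$. Therefore
\[
G'=\Big(1+\frac\kappa2-\frac{xa'}a\Big)a(w')^2+\Big(1-\frac\kappa2\Big)N^2w^2+\Big(2xw'+\frac\kappa2w\Big)F .
\]
On $(0,4\delta)$, \eqref{abounds} gives $xa'/a\le\kappa$ and $x^2/a+N^{-2}\le C\delta^{2-\kappa}$. By Young's inequality,
\begin{equation}\label{G}
G'\ge c\,e-C\delta^{2-\kappa}F^2\qquad\text{on }(0,4\delta).
\end{equation}
Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ near $1$. Then $\chi w\in V_i$, and the definition of $A_i$ gives $\int_0^1(aw'\chi w)'=0$. So $aww'\to0$ as $x\to0$, and $\liminf_{x\to0}G\ge0$. Also $G\le C\delta e$ on $(2\delta,3\delta)$, because $1/N\le\delta$. We integrate \eqref{G} from $0$ to $x$ and average over $x\in(2\delta,3\delta)$. This gives
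\[
N^2\int_0^\delta w^2\le\int_0^{2\delta}e\le C\int_{2\delta}^{3\delta}e+C\delta^{2-\kappa}\|F\|^2 .
\]
Now let $\chi_1$ be supported in $(\delta,4\delta)$, equal to $1$ on $(2\delta,3\delta)$, with $|\chi_1'|\le C/\delta\le CN$. Multiplying the definition of $F$ by $\chi_1^2w$ and integrating by parts, we obtain the Caccioppoli inequality
\[
\int_{2\delta}^{3\delta}e\le CN^2\int_\delta^{4\delta}w^2+CN^{-2}\|F\|^2 .
\]
Since $N^{-2}\le\delta^{2-\kappa}$, the last two inequalities prove the lemma.
\end{proof}

\section{Conclusion}

One bounded force controls two fully coupled equations with any exponents $\alpha_1,\alpha_2\in[0,2)$, as soon as the control set and the set $\{b_{21}\ne0\}$ overlap in positive measure. This answers the question on strong degeneracy raised in \cite{source}. The result holds for $n$ equations with the structure \eqref{H2}, and for diffusion coefficients that degenerate at both endpoints.

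The method has two limitations. The constant in \eqref{obs} is not explicit, because bounded frequencies are treated by compactness, so we obtain no estimate of the cost in small time. Also, the holomorphic approximation is specific to one space variable. We do not know whether \eqref{H3} suffices in higher dimensions for systems with different diffusion matrices.

\end{document}
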